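\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ic}{\mathrm{i}}
\numberwithin{equation}{section}

\begin{document}

\title[Varying weights via trial polynomials]{Asymptotics of Polynomials Orthogonal with Varying Weights via Trial Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorems of Denisov and Yattselev on strong asymptotics of polynomials orthogonal on an interval with varying weights. The supports of the equilibrium measures may fill the interval, converge to a subinterval, or shrink to a point. In all three cases the orthogonal polynomial is compared with one explicit trial polynomial. Neither Totik's approximation theorem nor the theory of reciprocal polynomial weights is needed.
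\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about strong asymptotics of orthogonal polynomials whose weight changes with the degree. Such weights appear, for example, in Angelesco systems, where each factor of a multiple orthogonal polynomial is orthogonal with respect to a weight formed by the remaining factors \cite{ADY}.

For fixed weights the theory is due to Szeg\H{o} \cite{Szego}. The basic result for varying weights is Totik's \cite[Theorem~14.4]{Totik}; see also \cite{LL}. Denisov and Yattselev generalized it in three ways \cite[Theorems~3.1, 4.3, and~5.1]{DY}, the first two of which have earlier versions in \cite{ADY}. These three theorems form the main result of \cite{DY}, and we prove all of them. We first fix the notation.

Write $T_n(\mu)$ for the $n$-th monic orthogonal polynomial of a measure $\mu$. It minimizes the $L^2(\mu)$ norm among monic polynomials of degree $n$. Put
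\[
V^\nu(z):=-\int\log|z-x|\,d\nu(x),\qquad g^\nu(z):=\int\log(z-x)\,d\nu(x).
\]
For $\Delta=[\alpha,\beta]$, let $D_\Delta:=\overline\C\setminus\Delta$, let $w_\Delta(z):=\sqrt{(z-\alpha)(z-\beta)}\sim z$ at infinity, and let $d\omega_\Delta:=dx/(\pi|w_\Delta(x)|)$ be the arcsine distribution. Denote by $v_\Delta=\pi|w_\Delta|\mu'$ the density of the absolutely continuous part of $\mu_{|\Delta}$ with respect to $\omega_\Delta$. We call $\mu$ a \emph{Szeg\H{o} measure} on $\Delta$ if $\log v_\Delta\in L^1(\omega_\Delta)$. In that case
\begin{equation}\label{G}
G(\mu_{|\Delta};z):=\exp\left(\frac{w_\Delta(z)}2\int\frac{\log v_\Delta(x)}{z-x}\,d\omega_\Delta(x)\right)
\end{equation}
is an outer function in the Hardy space $H^2(D_\Delta)$ with boundary values $|G_\pm|^2=v_\Delta$.

We abbreviate $\omega:=\omega_{[-1,1]}$ and $\chi_k(\cos\theta):=\cos k\theta$. The function $\phi(z):=z-\sqrt{z^2-1}$ maps $D_{[-1,1]}$ onto the unit disk. Recall that $V^\omega=\log|2\phi|$ and
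\begin{equation}\label{cheb}
V^\omega=\log2,\qquad V^{\chi_k\omega}=\chi_k/k\quad(k\ge1)\qquad\text{on }[-1,1].
\end{equation}
All statements concern large $n$, and $n$ may run through any infinite set of integers. The constants $c,C>0$ and those implicit in $\lesssim$ do not depend on $n$ or $x$.

The proof in \cite{DY}, like Totik's, rests on two substantial results. One is the approximation of the varying weight by reciprocals of polynomials \cite[Theorem~10.2]{Totik}. The other is the asymptotics for reciprocal polynomial weights \cite{CYLL,Stahl}, which is extended for this purpose in \cite[Section~2]{DY}. The case of a subinterval then requires enlarged supports, boundary estimates of Szeg\H{o} functions, and a description of the uniform Szeg\H{o} condition by fractional integrals.

We use none of this. If a monic polynomial $Q$ discretizes a measure $\nu$, then $\log|Q|+V^\nu$ is the Hilbert transform of a bounded function that locally looks like a sawtooth. The Hilbert transform of the sawtooth is $\log|2\cos|$. This gives trial polynomials of asymptotically minimal norm (Section~\ref{sec:tp}), and expanding one square then gives the asymptotics (Section~\ref{sec:sm}). The trial polynomials are controlled on the whole real line. As a result, the case of a subinterval becomes a change of variables (Section~\ref{sec:usm}), and the same polynomials serve when the supports collapse (Section~\ref{sec:ssm}). We rely only on textbook facts about Hardy spaces \cite{Duren} and, in the last section, about equilibrium measures \cite{ST}.

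Several of the ideas are known. Deducing asymptotics from the extremal property goes back to Szeg\H{o} and Widom \cite{Widom}. Placing zeros at centers of mass is Totik's method, and Lemma~\ref{lem:global} is a variant of the upper bound in \cite[Lemma~9.1]{Totik}. Cosine representations of discretized potentials with regular densities appear in Rakhmanov's work \cite{Rakh}. Damping by a power of $1-x^2$, the use of Kolmogorov's theorem, the localization of the supports in Lemma~\ref{lem:eq}, and the final factorization in Section~\ref{sec:ssm} all have counterparts in \cite{DY}. What we add is a short proof of the sharp one-sided cosine bound under mere equicontinuity, the observation that this bound suffices, and convexity arguments that replace the endpoint expansions of \cite[Section~5]{DY}.

\section{Trial Polynomials}\label{sec:tp}

Let $d\omega_n=\omega_n'dx$ be probability measures on $[-1,1]$. Consider the following conditions:
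\begin{itemize}
\item[$(D_1)$] \emph{for some $a,\tau>0$ and $\varkappa<1$,}
\[
\omega_n'(x)\gtrsim(1-|x|)^a,\ \ |x|\le1-n^{-\tau},\qquad \omega_n'(x)\lesssim(1-|x|)^{-\varkappa},\ \ |x|<1;
\]
\item[$(D_2)$] \emph{on each compact subset of $(-1,1)$, the densities $\omega_n'$ with $n$ large are equicontinuous.}
\end{itemize}
The upper bound in $(D_1)$ makes $V^{\omega_n}$ continuous in $\C$. Put $b:=2+2\max\{a+1,1/\tau\}$ and fix an integer $B\ge b+1$.

Let $\Sigma$ be the set of signed measures with a continuous density that is compactly supported in $(-1,1)$. For $\sigma\in\Sigma$ set
\[
\nu_n:=n\omega_n+\sigma,\qquad\Lambda_n(x):=\nu_n((-\infty,x]),\qquad W_\sigma(x):=(x^2-1)^{2B}e^{-2V^\sigma(x)}.
\]

\begin{proposition}\label{prop}
Assume $(D_1)$, and let $\sigma\in\Sigma$ have total mass $-2B$. There are real monic polynomials $P_n$ of degree $n$ such that
\begin{equation}\label{P1}
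P_n^2(x)e^{2nV^{\omega_n}(x)}\lesssim\min\big\{1,\big||x|-1\big|\big\},\qquad x\in\R.
\end{equation}
If $(D_2)$ holds as well, then, uniformly on $[-1,1]$,
\begin{equation}\label{P2}
P_n^2e^{2nV^{\omega_n}}\le4W_\sigma\cos^2(\pi\Lambda_n)+o(1).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop}}

For now let $\sigma\in\Sigma$ have any integer mass. By $(D_1)$ we have $\frac n2\omega_n'\le\nu_n'\le2n\omega_n'$ for large $n$. Split $[-1,1]$ into \emph{cells} $[t_{j-1},t_j]$ of unit $\nu_n$-mass. Let $\xi_j:=\int_{t_{j-1}}^{t_j}t\,d\nu_n(t)$ be their centers of mass, and define
\[
Q_n(z):=\prod_j(z-\xi_j),\qquad u_n:=\log|Q_n|+V^{\nu_n},\qquad s_n(t):=\#\{j:\xi_j\le t\}-\Lambda_n(t).
\]
Then $|s_n|\le1$, and $s_n=0$ off $[-1,1]$. By the choice of $\xi_j$, the integral of $s_n$ over each cell is zero. Hence $S_n(t):=\int_{-1}^ts_n$ satisfies
\begin{equation}\label{S}
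|S_n(t)|\le\min_j|t-t_j|.
\end{equation}

We have $u_n(x)=\int\log|x-t|\,ds_n(t)$. For $r>0$, write the kernel as $\log\max\{|x-t|,r\}-\log^+(r/|x-t|)$. Integrate by parts in the first term, and in the second discard the point masses, whose contribution is nonpositive. This gives
\begin{equation}\label{basic}
u_n(x)\le\int_{|t-x|>r}\frac{s_n(t)}{x-t}\,dt+2r\sup_{|t-x|<r}\nu_n'(t).
\end{equation}
A second integration by parts shows that
\begin{equation}\label{tail}
\left|\int_{r<|t-x|<R}\frac{s_n(t)}{x-t}\,dt\right|\le\frac4r\sup_{|t-x|\le R}|S_n(t)|,\qquad0<r\le R\le\infty.
\end{equation}

\begin{lemma}\label{lem:global}
Assume $(D_1)$. If $x\in\R$ and $d:=\frac12\big||x|-1\big|>0$, then
\[
u_n(x)\le C+b\log^+(1/d).
\]
Here $C$ may depend on $\sigma$, while $b$ does not.
\end{lemma}

\begin{proof}
If $|x|>1$, then \eqref{basic} with $r=d$ gives $u_n(x)\le\log(1+1/d)$.

Let $|x|<1$, $J:=[x-d,x+d]$, and $r:=d/n$. Since $\nu_n'\lesssim n/d$ on $J$, the last term in \eqref{basic} is bounded. Using only $|s_n|\le1$, we get
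\begin{equation}\label{crude}
u_n(x)\le C+2\log(n/d).
\end{equation}
This suffices if $d<n^{-\tau}$. Otherwise $\nu_n'\ge cnd^a=:1/\ell$ on $J$, with $c\le1$. If $\ell>d$, then $n\lesssim d^{-a-1}$ and \eqref{crude} suffices again.

It remains to treat $r\le\ell\le d$. A cell meets $J$ in an interval of length at most $\ell<|J|$. So every point of $J$ lies within $\ell$ of some $t_j$, and $|S_n|\le\ell$ on $J$ by \eqref{S}. In \eqref{basic}, use \eqref{tail} for $\ell<|t-x|<d$ and $|s_n|\le1$ elsewhere:
\[
u_n(x)\le C+2\log(\ell/r)+4+2\log(2/d)\le C+(2a+4)\log(1/d).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
Assume $(D_1)$ and $(D_2)$. Then
\begin{equation}\label{RL}
\int fe^{2\pi\ic\Lambda_n}d\omega\to0\qquad\text{for every }f\in L^1(\omega),
\end{equation}
and $e^{u_n}\le|2\cos\pi\Lambda_n|+o(1)$ uniformly on compact subsets of $(-1,1)$.
\end{lemma}

\begin{proof}
On a compact subset of $(-1,1)$, the functions $\nu_n'/n$ are equicontinuous and bounded away from $0$ and $\infty$. Hence the cells meeting it have length $O(1/n)$, and on each of them $\nu_n'$ is constant up to a factor $1+o(1)$, uniformly. In particular, $S_n=O(1/n)$ on such sets. The largest of all cell lengths tends to zero, so $S_n\to0$ uniformly on $\R$.

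The integral of $e^{2\pi\ic\Lambda_n}\nu_n'\,dt$ over a cell is zero. So, for the cells just described, the integral of $e^{2\pi\ic\Lambda_n}dt$ is $o(t_j-t_{j-1})$. Thus $\int_Je^{2\pi\ic\Lambda_n}dt\to0$ for each compact interval $J\subset(-1,1)$. Since step functions are dense in $L^1(dt)$, \eqref{RL} follows.

By compactness, the second claim reduces to showing that
\[
\limsup u_n(x_n)\le\log|2\cos\pi y_0|
\]
whenever, along a subsequence, $x_n\to x_*\in(-1,1)$ and $\Lambda_n(x_n)\to y_0$ modulo $1$. Put $\rho_n:=\nu_n'(x_n)$, which is comparable to $n$. By the first paragraph, $\Lambda_n(x_n+y/\rho_n)=\Lambda_n(x_n)+y+o(1)$ for bounded $y$, and $\Lambda_n(\xi_j)=j-\frac12+o(1)$ for $\xi_j$ near $x_*$. Therefore
\[
s_n(x_n+y/\rho_n)\to\psi(y_0+y)\quad\text{for a.e. }y,\qquad\psi(y):=\lfloor y+\tfrac12\rfloor-y.
\]
Fix $0<d<1-|x_*|$ and $0<\delta<R$, and apply \eqref{basic} with $r=\delta/\rho_n$. By \eqref{tail}, the range $|t-x_n|>d$ contributes $o(1)$, and the range $R/\rho_n<|t-x_n|<d$ contributes at most $C/R$. Dominated convergence in the remaining range yields
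\[
\limsup u_n(x_n)\le-\int_{\delta<|y|<R}\frac{\psi(y_0+y)}y\,dy+2\delta+\frac CR.
\]
As $\delta\to0$ and $R\to\infty$, the right-hand side tends to $\log|2\cos\pi y_0|$. This is the classical Hilbert transform pair formed by the real and imaginary parts of
\[
\log(1+e^{2\pi\ic y})=\log|2\cos\pi y|-\ic\pi\psi(y).
\]
If $y_0$ is a half-integer, the jump of $\psi$ makes the limit $-\infty$, as required.
\end{proof}

Now let $\sigma$ have mass $-2B$, and put $P_n(z):=(z^2-1)^BQ_n(z)$. This polynomial is monic of degree $n$, and
\[
P_n^2e^{2nV^{\omega_n}}=W_\sigma e^{2u_n}.
\]
The function $W_\sigma$ tends to $1$ at infinity and vanishes to order $2B\ge2b+2$ at $\pm1$. So Lemma~\ref{lem:global} gives \eqref{P1}. The bound \eqref{P2} follows from \eqref{P1} near $\pm1$ and from Lemma~\ref{lem:local} elsewhere. \qed

\section{OPs with Varying Weights and Szeg\H{o} Measures}\label{sec:sm}

Let $\Delta=[\alpha,\beta]\subseteq K$ be compact intervals. Let $\mu_n$ be finite measures on $K$, and let $\omega_n$ be absolutely continuous probability measures on $\Delta$. We assume the following:
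\begin{itemize}
\item[$(A)$] \emph{there is a finite measure $\mu$ supported on $\Delta$ such that $\limsup\int fd\mu_n\le\int fd\mu$ for all nonnegative $f\in C(K)$;}
\item[$(B)$] \emph{$\mu$ is a Szeg\H{o} measure on $\Delta$, and the densities $v_n,v$ of $\mu_{n|\Delta},\mu$ with respect to $\omega_\Delta$ satisfy $\log v_n\to\log v$ in $L^1(\omega_\Delta)$;}
\item[$(C)$] \emph{the functions $h_n$ lie in a compact set $\mathcal K\subset C(K)$;}
\item[$(D)$] \emph{on each compact subset of $(\alpha,\beta)$, the densities $\omega_n'$ with $n$ large are equicontinuous, and for some $\tau>0$ and $\varkappa_L,\varkappa_U>-2$,}
\[
\omega_n'\gtrsim|w_\Delta|^{\varkappa_L}\ \text{ on }[\alpha+n^{-\tau},\beta-n^{-\tau}],\qquad\omega_n'\lesssim|w_\Delta|^{\varkappa_U}\ \text{ on }(\alpha,\beta).
\]
\end{itemize}
The symbol $o_{\mathcal K}(1)$ denotes an error that is uniform in the choice of $h_n\in\mathcal K$.

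\begin{theorem}\label{thm:A}
Assume $(A)$--$(D)$. Set $\theta_n:=2nV^{\omega_n}+h_n$, $T_n:=T_n(e^{\theta_n}\mu_n)$, and $G_n(z):=G(e^{h_n}\mu_{n|\Delta};z)$. Then
\begin{equation}\label{A1}
T_n(z)=(1+o_{\mathcal K}(1))\,e^{ng^{\omega_n}(z)}\frac{G_n(\infty)}{G_n(z)}
\end{equation}
locally uniformly in $D_\Delta$, and
\begin{equation}\label{A2}
\int T_n^2e^{\theta_n}d\mu_n=2(1+o_{\mathcal K}(1))\,G_n^2(\infty).
\end{equation}
\end{theorem}

The case $K=\Delta$ is \cite[Theorem~3.1]{DY}.

\subsection{Proof of Theorem~\ref{thm:A}}

Under a change of variables with slope $\lambda>0$, both $T_n$ and $e^{ng^{\omega_n}}$ acquire the factor $\lambda^n$, and $e^{2nV^{\omega_n}}$ acquires $\lambda^{-2n}$. Arcsine distributions and Szeg\H{o} functions are preserved. So \eqref{A1} and \eqref{A2} are invariant, and we may take $\Delta=[-1,1]$. Then $(D)$ gives $(D_1)$ and $(D_2)$, possibly with a smaller $\tau$.

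If the theorem failed, it would fail along a subsequence on which $h_n\to h$ uniformly. The measures $e^{h_n}\mu_n$ then satisfy $(A)$ and $(B)$ with $e^h\mu$ in place of $\mu$. So we may also take $h_n=0$. Put
\[
m_n:=\int T_n^2e^{2nV^{\omega_n}}d\mu_n,\qquad c_n:=G_n(\infty),\qquad c_*:=G(\mu;\infty).
\]
By $(B)$, $c_n\to c_*>0$.

\begin{lemma}\label{lem:inf}
If $\lambda$ is a Szeg\H{o} measure on $[-1,1]$, then $\inf\int W_\sigma d\lambda\le G^2(\lambda;\infty)$, where the infimum is over all $\sigma\in\Sigma$ of mass $-2B$.
\end{lemma}

\begin{proof}
Write $\tilde\lambda:=(4(1-x^2))^{2B}\lambda=f\omega+\tilde\lambda^s$, with $\tilde\lambda^s$ singular. By \eqref{cheb}, $\log(4(1-x^2))$ has zero $\omega$-mean, so $\exp\int\log f\,d\omega=G^2(\lambda;\infty)$.

We start with the usual argument behind Szeg\H{o}'s extremal theorem. Let $p_k$ equal $-k$ on a null set carrying $\tilde\lambda^s$, and equal $-\log f$ truncated to $[-k,k]$ elsewhere. By dominated convergence, $\int e^{p_k}d\tilde\lambda\to1$ and $\int p_kd\omega\to-\int\log f\,d\omega$. Each $p_k$ is a bounded $(\omega+\tilde\lambda)$-a.e.\ limit of real polynomials. Subtracting the $\omega$-mean, we find for each $\epsilon>0$ a polynomial $p=\sum_{j\ge1}\gamma_j\chi_j$ with
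\[
\int e^pd\tilde\lambda<G^2(\lambda;\infty)+\epsilon.
\]
The measure $\sigma_0:=-\big(2B+\frac12\sum j\gamma_j\chi_j\big)\omega$ has mass $-2B$, and $W_{\sigma_0}\lambda=e^p\tilde\lambda$ by \eqref{cheb}. Its density lies in $L^{3/2}(dx)$, so it can be approximated in that norm by densities of measures $\sigma\in\Sigma$ of the same mass. By H\"older's inequality, $V^\sigma\to V^{\sigma_0}$ uniformly on $[-1,1]$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\limsup m_n\le2c_*^2$.
\end{lemma}

\begin{proof}
Take $\sigma$ and $P_n$ as in Proposition~\ref{prop}. By extremality, $m_n\le\int P_n^2e^{2nV^{\omega_n}}d\mu_n$. By \eqref{P1} and $(A)$, the part of this integral over $K\setminus\Delta$ is at most $C\int\dist(x,\Delta)\,d\mu_n\to0$. On $\Delta$ use \eqref{P2} together with $\cos^2=1-\sin^2$. Since the masses of $\mu_n$ are bounded,
\[
m_n\le4\int W_\sigma d\mu_n-4\int W_\sigma\sin^2(\pi\Lambda_n)\min\{v_n,v\}\,d\omega+o(1).
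\]
By $(B)$, $v_n\to v$ in measure, so $\min\{v_n,v\}\to v$ in $L^1(\omega)$. Thus $(A)$ and \eqref{RL} give
\[
\limsup m_n\le\int W_\sigma d\lambda,\qquad\lambda:=4\mu-2v\omega.
\]
The measure $\lambda$ is positive and its absolutely continuous part is $2v\omega$. Now apply Lemma~\ref{lem:inf}.
\end{proof}

\begin{lemma}
Formulae \eqref{A1} and \eqref{A2} hold.
\end{lemma}

\begin{proof}
The function $T_ne^{-ng^{\omega_n}}$ is bounded and analytic in $D_\Delta$ and equals $1$ at infinity. So $F_n:=T_ne^{-ng^{\omega_n}}G_n$ belongs to $H^2(D_\Delta)$, and $F_n(\infty)=c_n$. With $\Lambda_n$ now corresponding to $\sigma=0$, its boundary values are $F_{n\pm}=X_ne^{\pm\ic\Theta_n}$, where
\[
X_n:=(-1)^nT_ne^{nV^{\omega_n}}\sqrt{v_n},\qquad\Theta_n:=\pi\Lambda_n+\arg G_{n+}.
\]
Here $X_n$ is real and $\int X_n^2d\omega\le m_n$. The mean value property reads
\[
\int X_n\cos\Theta_n\,d\omega=c_n.
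\]

On the unit circle, $\arg G_{n+}$ corresponds to the conjugate function of $\frac12\log v_n$. By Kolmogorov's theorem, conjugation turns convergence in $L^1$ into convergence in measure. Hence $(B)$ implies that $e^{2\ic\arg G_{n+}}$ converges in $L^2(\omega)$. By \eqref{RL}, $e^{2\ic\Theta_n}\to0$ weakly in $L^2(\omega)$. In particular, $\int\cos^2\Theta_n\,d\omega\to\frac12$, and therefore
\[
0\le\int(X_n-2c_n\cos\Theta_n)^2d\omega\le m_n-4c_n^2+4c_n^2\int\cos^2\Theta_n\,d\omega=m_n-2c_*^2+o(1).
\]
Together with Lemma~\ref{lem:upper}, this shows that $m_n\to2c_*^2$, which is \eqref{A2}. It also shows that
\[
F_{n\pm}-c_n\big(1+e^{\pm2\ic\Theta_n}\big)\to0\quad\text{in }L^2(\omega).
\]
Thus $F_n\circ\phi^{-1}\to c_*$ weakly in $H^2$ of the disk, and so locally uniformly. This is \eqref{A1}.
\end{proof}

\section{OPs with Varying Weights and Uniformly Szeg\H{o} Measures}\label{sec:usm}

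Let $\mu$ be a compactly supported measure, and let $\Delta(\mu)$ be the convex hull of its support. Following \cite{ADY,DY}, we call $\mu$ \emph{uniformly Szeg\H{o}} on $\Delta=[\alpha,\beta]\subseteq\Delta(\mu)$ if it is Szeg\H{o} on $\Delta$ and
\begin{equation}\label{USz}
\int|\log\mu'\circ l_n-\log\mu'|\,d\omega_\Delta\to0
\end{equation}
for all intervals $\Delta_n\subseteq\Delta(\mu)$ converging to $\Delta$. Here $l_n$ is the increasing affine map of $\Delta$ onto $\Delta_n$. We assume the following:
\begin{itemize}
\item[$(1)$] \emph{$\omega_n$ are absolutely continuous probability measures on intervals $\Delta_n\subseteq\Delta(\mu)$, and $\Delta_n\to\Delta$;}
\item[$(2)$] \emph{the densities $\omega_n'$ are equicontinuous on compact subsets of $(\alpha,\beta)$, and $|w_{\Delta_n}|^{\varkappa_L}\lesssim\omega_n'\lesssim|w_{\Delta_n}|^{\varkappa_U}$ inside $\Delta_n$ for some $\varkappa_L,\varkappa_U>-2$;}
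\item[$(3)$] \emph{the functions $h_n$ lie in a compact set $\mathcal K\subset C(\Delta(\mu))$;}
\item[$(4)$] \emph{the functions $\kappa_n\le0$ are continuous on $\Delta(\mu)$ and vanish on $\Delta_n$, and $n\kappa_n(x)\to-\infty$ for each $x\in\Delta(\mu)\setminus\Delta$.}
\end{itemize}

\begin{theorem}\label{thm:B}
Let $\mu$ be uniformly Szeg\H{o} on $\Delta$, and assume $(1)$--$(4)$. Set $\theta_n:=2n(V^{\omega_n}+\kappa_n)+h_n$ and $T_n:=T_n(e^{\theta_n}\mu)$. Then \eqref{A1} holds locally uniformly in $D_\Delta$, and \eqref{A2} holds with $\mu_n=\mu$. In both formulae, $G_n(z)$ may be either $G(e^{h_n}\mu_{|\Delta};z)$ or $G(e^{h_n}\mu_{|\Delta_n};z)$.
\end{theorem}

This contains \cite[Theorem~4.3]{DY}. There $|\kappa_n|$ is assumed comparable to a power of $|w_{\Delta_n}|$ off $\Delta_n$, which implies the limit in $(4)$. The additional vanishing of $\omega_n'$ at the endpoints required there is not needed.

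\begin{proof}
Let $\tilde\omega_n$ and $\tilde\mu_n$ be the pullbacks under $l_n$ of $\omega_n$ and $e^{2n\kappa_n}\mu$. Since $l_n$ tends to the identity, all $\tilde\mu_n$ are supported in one compact interval $K\supseteq\Delta(\mu)$. Extend the functions in $\mathcal K$ continuously to $\R$ by constants, and put $\tilde h_n:=h_n\circ l_n$. We check the hypotheses of Theorem~\ref{thm:A}, with $\mu_{|\Delta}$ as the limit measure.

Conditions $(C)$ and $(D)$ follow at once from $(3)$ and $(2)$. For nonnegative $f\in C(K)$, condition $(4)$ and the reverse Fatou lemma give
\[
\limsup\int fd\tilde\mu_n=\limsup\int(f\circ l_n^{-1})e^{2n\kappa_n}d\mu\le\int_\Delta fd\mu,
\]
which is $(A)$. The density of $\tilde\mu_{n|\Delta}$ with respect to $\omega_\Delta$ is $\tilde v_n=\pi l_n'\,|w_\Delta|\,\mu'\circ l_n$. So $(B)$ follows from \eqref{USz} and $l_n'\to1$.

Theorem~\ref{thm:A} and the affine invariance of \eqref{A1}--\eqref{A2} now give the claim with
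\[
G_n(z)=G(e^{\tilde h_n}\tilde\mu_{n|\Delta};l_n^{-1}(z))=G(e^{h_n}\mu_{|\Delta_n};z).
\]
Finally, $\log(e^{\tilde h_n}\tilde v_n)-\log(e^{h_n}v_\Delta)\to0$ in $L^1(\omega_\Delta)$, uniformly in $h_n\in\mathcal K$. By \eqref{G}, the ratio $G_n(z)/G(e^{h_n}\mu_{|\Delta};z)$ is therefore $1+o_{\mathcal K}(1)$ locally uniformly in $D_\Delta$.
\end{proof}

\section{OPs with Varying Weights and Strongly Szeg\H{o} Measures}\label{sec:ssm}

Let $N=N(n)$ satisfy $n/N\to0$. Consider weights $w_N=e^{-q_N}$ on an interval $\Delta$ such that:
\begin{itemize}
\item[(i)] \emph{$q_N$ vanishes at a point $\eta_N\in\Delta$, decreases to the left of it, and increases to the right of it;}
\item[(ii)] \emph{$q_N\to q$ in $C^2(\Delta)$, where $q$ attains its minimum at a single point $\eta\in\Delta$, and $q''(\eta)>0$.}
\end{itemize}
Let $\omega_n$ be the equilibrium measure on $\Delta$ for the weight $w_N^{N/n}$, that is, for the external field $(N/n)q_N$. Put $\Delta_n:=\supp(\omega_n)$.

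Following \cite{DY}, we call measures $\mu_n$ on $\Delta$ \emph{strongly Szeg\H{o} with exponent $\gamma$} near $\eta$, uniformly in $n$, if
\begin{equation}\label{SSz}
\int|\log v_{n,J}|\,d\omega_J\lesssim|J|^{-\gamma}
\end{equation}
for all closed intervals $J$ in a fixed neighborhood of $\eta$ relative to $\Delta$. Here $v_{n,J}$ is the density of $\mu_{n|J}$ with respect to $\omega_J$, and the constant depends on neither $n$ nor $J$.

\begin{theorem}\label{thm:C}
Assume \textup{(i)} and \textup{(ii)}. Let the measures $\mu_n$ have bounded masses and satisfy \eqref{SSz} with some $\gamma\in(0,1)$. Then the sets $\Delta_n$ are intervals shrinking to $\eta$, and
\[
T_n(w_N^{2N}\mu_n)(z)=\big(1+O(|\Delta_n|^{1-\gamma})\big)e^{ng^{\omega_n}(z)}
\]
locally uniformly in $\overline\C\setminus\{\eta\}$.
\end{theorem}

This contains \cite[Theorem~5.1]{DY}, where the weights are assumed to converge in $C^3$.

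\subsection{Weighted Extremal Measures}

We use three standard facts. First, for some constant $\ell_n$,
\begin{equation}\label{eq}
V^{\omega_n}+\tfrac Nnq_N\ge\ell_n\ \text{ quasi-everywhere on }\Delta,\qquad V^{\omega_n}+\tfrac Nnq_N\le\ell_n\ \text{ on }\Delta_n
\end{equation}
\cite[Theorem~I.1.3]{ST}. Second, for a convex field on an interval, the support of the equilibrium measure is an interval \cite[Theorem~IV.1.10]{ST}. Third, two compactly supported measures of finite energy and equal mass coincide if their difference has zero energy; this also holds for signed measures \cite[Lemma~I.1.8]{ST}.

By (ii), we can fix $I:=\Delta\cap[\eta-\delta,\eta+\delta]$ so that $0<\max_Iq_N''\le2\min_Iq_N''$ for all large $N$.

\begin{lemma}\label{lem:eq}
The sets $\Delta_n$ are intervals that contain $\eta_N$ and shrink to $\eta$. Let $l_n$ be the increasing affine map of $[-1,1]$ onto $\Delta_n$. Then the pullback of $\omega_n$ under $l_n$ is $\hat\omega_n=U_n\omega$, where
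\[
(1-x^2)/2\le U_n(x)\le4.
\]
\end{lemma}

\begin{proof}
Let $J\subset\Delta$ be an interval containing $\eta$. Integrate the first inequality in \eqref{eq} against $\omega_J$, and use $V^{\omega_J}\le\log(4/|J|)$. Since $V^{\omega_n}\ge-\log|\Delta|$ on $\Delta$, the second inequality then gives
\[
q_N\le\max_Jq_N+\frac nN\log\frac{4|\Delta|}{|J|}\quad\text{on }\Delta_n.
\]
As $J$ is arbitrary, $\Delta_n$ shrinks to $\eta$. Thus $\omega_n$ is also the equilibrium measure on $I$, where the field is convex, and so $\Delta_n$ is an interval. If $\eta_N\notin\Delta_n$, then $V^{\omega_n}+\frac Nnq_N$ increases strictly as we move from $\eta_N$ to $\Delta_n$, which contradicts \eqref{eq}.

Put $\Phi_n:=\frac Nnq_N\circ l_n$ and
\[
k(x):=\int\frac{\Phi_n'(x)-\Phi_n'(t)}{x-t}\,d\omega(t).
\]
The potential of $(1-x^2)k\,\omega$ differs from $-\Phi_n$ by an affine function on $[-1,1]$. Indeed, if $\Phi_n'$ is replaced by $\chi_j$ with $j\ge1$, then $(1-x^2)k=(\chi_{j-1}-\chi_{j+1})/2$, and by \eqref{cheb} the potential has derivative $-\chi_j$. The case $j=0$ is trivial, and the general case follows by polynomial approximation in $C^2$.

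By \eqref{cheb}, we can therefore choose constants $A,A'$ and set
\[
U_n:=A+A'x+(1-x^2)k
\]
so that $U_n\omega$ has mass $1$ and $V^{U_n\omega}+\Phi_n$ is constant on $[-1,1]$. By \eqref{eq}, the difference $\hat\omega_n-U_n\omega$ has zero energy, so it vanishes. In particular, $U_n(\pm1)\ge0$, that is, $|A'|\le A$.

Let $\lambda:=\max_{[-1,1]}\Phi_n''$. Then $\lambda/2\le k\le\lambda$, and the mass condition gives $A+\lambda/4\le1\le A+\lambda/2$. Hence
\[
\frac{1-x^2}2\le A(1-|x|)+\frac\lambda2(1-x^2)\le U_n(x)\le2A+\lambda\le4.\qedhere
\]
\end{proof}

Consequently, the measures $\hat\omega_n$ satisfy $(D_1)$. Their potentials are continuous, and uniformly bounded on $[-1,1]$. With $\hat\Delta_n:=l_n^{-1}(\Delta)$, condition \eqref{eq} becomes
\begin{equation}\label{eqhat}
V^{\hat\omega_n}+\Phi_n\ge\hat\ell_n\ \text{ on }\hat\Delta_n,\quad\text{with equality on }[-1,1].
\end{equation}

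\begin{lemma}\label{lem:field}
We have $\Phi_n\lesssim1$ on $[-1,1]$, and $\Phi_n(x)\ge c|x|$ for $x\in\hat\Delta_n$ with $|x|\ge C$.
\end{lemma}

\begin{proof}
The field $\Phi_n$ vanishes at $y:=l_n^{-1}(\eta_N)\in[-1,1]$. So $\hat\ell_n=V^{\hat\omega_n}(y)$ is bounded, and \eqref{eqhat} gives the first claim. It also gives $\Phi_n(x)\ge\log(|x|-1)-C$ for $|x|>1$. Hence there is a fixed $R_0$ such that $\Phi_n(x)\ge1$ whenever $|x-y|\ge R_0$.

Since $\eta_N\to\eta$, there is a fixed $\vartheta\in(0,1]$ such that $x':=y+\vartheta(x-y)\in l_n^{-1}(I)$ for all $x\in\hat\Delta_n$. By monotonicity, and by convexity on $l_n^{-1}(I)$,
\[
\Phi_n(x)\ge\Phi_n(x')\ge|x'-y|/R_0\qquad\text{whenever }|x'-y|\ge R_0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Let $\hat\mu_n$ be the pullback of $\mu_n$ under $l_n$, and let $\hat v_n$ be its density with respect to $\omega$ on $[-1,1]$. Put $M:=|\Delta_n|^{-\gamma}$, so that $\int|\log\hat v_n|\,d\omega\lesssim M$ by \eqref{SSz}. Set
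\[
\hat T_n:=T_n(e^{-2n\Phi_n}\hat\mu_n),\qquad f:=\hat T_ne^{-ng^{\hat\omega_n}}.
\]
The ratio of $T_n(w_N^{2N}\mu_n)$ to $e^{ng^{\omega_n}}$ equals $f\circ l_n^{-1}$. On closed sets not containing $\eta$ we have $|l_n^{-1}|\gtrsim1/|\Delta_n|$. So it suffices to prove that
\begin{equation}\label{goal}
f(z)=1+O(M/|z|),\qquad|z|\ge 2M.
\end{equation}

\begin{lemma}\label{lem:zeros}
Every zero $x_j$ of $\hat T_n$ satisfies $|x_j|\lesssim1+M/n$.
\end{lemma}

\begin{proof}
Let $p$ be the real multiple of $\hat T_n(x)/(x-x_j)$ with $\int p^2e^{-2n\Phi_n}d\hat\mu_n=1$. By orthogonality,
\[
x_j=\int xp^2e^{-2n\Phi_n}d\hat\mu_n.
\]
Jensen's inequality and Lemma~\ref{lem:field} give $\int\log|p|\,d\omega\le C(n+M)$. For $|x|\ge1$ and any root $\xi$ of $p$,
\[
|x-\xi|\le2|x|\max\{1,|\xi|\}\le\frac{2|x|}{|\phi(\xi)|}=4|x|\exp\int\log|t-\xi|\,d\omega(t).
\]
Hence $|p(x)|\le(4|x|)^ne^{C(n+M)}$. By Lemma~\ref{lem:field}, $|x|p^2e^{-2n\Phi_n}\le1$ for $|x|\ge R$, where $R$ is a large constant times $1+M/n$. Thus $|x_j|\le R+\mu_n(\Delta)$.
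\end{proof}

Let $P_n$ be the polynomial of Proposition~\ref{prop} for $\hat\omega_n$ and any fixed $\sigma\in\Sigma$ of mass $-2B$. By \eqref{eqhat}, extremality, and \eqref{P1},
\[
\int|f_+|^2\hat v_n\,d\omega\le\int\hat T_n^2e^{2n(\hat\ell_n-\Phi_n)}d\hat\mu_n\le\int P_n^2e^{2nV^{\hat\omega_n}}d\hat\mu_n\lesssim1.
\]
Since $2\log^+|f_+|\le|f_+|^2\hat v_n+|\log\hat v_n|$, we get $\int\log^+|f_+|\,d\omega\lesssim M$.

In the variable $\zeta=\phi(z)$, the function $f$ is a polynomial times a function bounded away from $0$ and $\infty$. So it has no singular inner factor. Let $a_j=\phi(x_j)$ correspond to the zeros $x_j\notin[-1,1]$, and put $r_j:=-\log|a_j|$. As $f(\infty)=1$, the canonical factorization gives $\sum_jr_j=\int\log|f_+|\,d\omega$ and
\begin{equation}\label{fact}
f(z)=\prod_j\left(1-\zeta\,\frac{a_j^{-1}-a_j}{1-a_j\zeta}\right)\exp\int\left(\frac{\sqrt{z^2-1}}{z-x}-1\right)\log|f_+(x)|\,d\omega(x).
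\end{equation}
The first identity shows that $\int\log|f_+|\,d\omega\ge0$. Consequently,
\[
\int\big|\log|f_+|\big|\,d\omega\lesssim M\qquad\text{and}\qquad\sum_jr_j\lesssim M.
\]
Next, $|x_j|=\cosh r_j$, and so
\[
|a_j^{-1}-a_j|=2\sinh r_j\le2|x_j|\min\{1,r_j\}.
\]
By Lemma~\ref{lem:zeros}, this is $O(r_j)$ if $M\le n$ and $O(M/n)$ if $M>n$. In either case $\sum_j|a_j^{-1}-a_j|\lesssim M$. For $|z|\ge2$, both $\zeta$ and the kernel in \eqref{fact} are $O(1/|z|)$. Thus \eqref{fact} yields \eqref{goal}. \qed

\end{document}
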